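\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\kmp}{\texttt{$k$-means++}}
\newcommand{\localsearch}{\texttt{LocalSearch++}}

\title{\kmp{} with local search: one potential suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choo, Grunau, Portmann and Rozho\v{n} (ICML 2020) proved that \kmp{}, followed by
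$\eps k$ steps of the local search of Lattanzi and Sohler (ICML 2019), returns an
$\O(1/\eps^3)$-approximation for $k$-means with probability
$1-\exp(-\Omega(k^{0.1}))$, provided that $k\in\Omega(1/\eps^{20})$.
We give a short, self-contained proof. It follows the expectation of a single
potential through both stages of the algorithm and ends with Markov's inequality.
The same proof improves the ratio to $\O(1/\eps^2)$ and the failure probability to
$\exp(-\eps k/2)$, for every $k$.
\end{abstract}

\section{Introduction}

In $k$-means clustering, a finite set $P\subseteq\mathbb{R}^d$ is to be represented
by a set $C\subseteq\mathbb{R}^d$ of $k$ centers. The quality of $C$ is measured by
\[
  \cost(P,C)=\sum_{p\in P}\min_{c\in C}\|p-c\|^2 ,
\]
and we write $\OPT$ for the least possible value.

Exact minimization is NP-hard \citep{aloise}. In practice one runs the heuristic of
\citet{lloyd} from carefully chosen initial centers. The usual choice is the \kmp{}
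seeding of \citet{av}, shown in Algorithm~\ref{alg:kmp}. It is built on
\emph{$D^2$-sampling}, which draws a point with probability proportional to its
contribution to the current cost. The expected approximation ratio of \kmp{} is
$\O(\log k)$, and on some inputs a logarithmic loss is almost certain \citep{br}.

\citet{ls} removed this loss by continuing to sample once $k$ centers are present,
and letting each new point compete with the old centers. Their procedure,
\localsearch{} (Algorithm~\ref{alg:ls}), reaches a constant expected ratio in
$\O(k\log\log k)$ steps. \citet{cgpr} then showed that $\eps k$ steps are enough:
for $0<\eps\le1$ and $k\in\Omega(1/\eps^{20})$, the resulting cost is at most
$(10^{30}/\eps^3)\cdot\OPT$ with probability at least $1-\exp(-\Omega(k^{0.1}))$.

\begin{algorithm}[ht]
\caption{\kmp{} seeding}\label{alg:kmp}
\begin{algorithmic}[1]
  \STATE Let $C$ consist of one uniformly random point of $P$.
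  \WHILE{$|C|<k$}
    \STATE Draw $p\in P$ with probability $\cost(p,C)/\cost(P,C)$ and insert it into $C$.
  \ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{One step of \localsearch{}}\label{alg:ls}
\begin{algorithmic}[1]
  \STATE Draw $p\in P$ with probability $\cost(p,C)/\cost(P,C)$.
  \STATE Find the cheapest of the sets $(C\setminus\{c\})\cup\{p\}$ with $c\in C$.
  \STATE Return that set if it is cheaper than $C$, and return $C$ otherwise.
\end{algorithmic}
\end{algorithm}

\subsection{Our contribution}

We give a simpler proof of the theorem of \citet{cgpr}, in the following stronger form.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\ge1$ and $0<\eps\le1$. Let $C$ be the set of centers after
Algorithm~\ref{alg:kmp} and $\ell\ge\eps k$ steps of Algorithm~\ref{alg:ls}. Then
$\cost(P,C)\le(125/\eps)^2\cdot\OPT$ with probability at least $1-\exp(-\eps k/2)$.
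\end{theorem}

This contains their statement, since $(125/\eps)^2\le10^{30}/\eps^3$ and since
$k\in\Omega(1/\eps^{20})$ gives $\eps k\in\Omega(k^{0.95})$.\footnote{If the number
of steps is rounded down to $\lfloor\eps k\rfloor$, the bound on the failure
probability at most doubles; see \eqref{eq:final}.}

The original proof discretizes a quality threshold for clusters. For each value of
the threshold it applies one Chernoff bound to the seeding and another to the local
search, and it combines these by union bounds. It then treats two kinds of good
clusters separately, counts successful steps with a third Chernoff bound, and divides
the run into phases. It also relies on the $\O(\log k)$ guarantee for \kmp{} and on a
reassignment lemma of Lattanzi and Sohler. Our proof has no discretization,
concentration inequality, union bound or phases, and it does not need the
$\O(\log k)$ guarantee. Its geometric content is two classical estimates, which we
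prove in full.

\subsection{Related Work}

The closest work is that of \citet{cgpr}, whose proof is the only earlier one that we
know. We take two ideas from it. The first is to count \emph{settled} clusters at many
thresholds, with a definition under which deleting a center unsettles at most one
cluster. The second is that local search moves faster when few clusters are unsettled.

Lemma~\ref{lem:sampling} is the sampling lemma of \citet{av}, in the slightly stronger
form that their proof gives. Lemma~\ref{lem:swap} is the test-swap argument of
\citet{arya} and \citet{kanungo}; see also \citet{gt}. It was brought to
\localsearch{} by \citet{ls}. \citet{beretta} use essentially the version given here
to obtain a ratio below $26.64$ after $\O(k\log\log k)$ steps, with constant
probability.

Counting wasted centers is a familiar way to analyze the seeding on its own
\citep{dasgupta,rozhon}. When more than $k$ centers may be kept, $D^2$-sampling gives
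a constant ratio without any swaps \citep{adk,wei,mrs,kn}, and \citet{adk} already
use a supermartingale in that setting. What we add is the potential of
Definition~\ref{def:potential} and the estimates that control it, chiefly
Lemmas~\ref{lem:step} and~\ref{lem:progress}.

\subsection{Our method, in a nutshell}

Let $\alpha$ be the current approximation ratio, and suppose that $u$ unsettled
optimal clusters carry nearly all of the cost. A step of \localsearch{} will
typically repair one of them, which lowers $\ln\alpha$ by about $1/u$ or more.
The number of steps still needed should therefore be at most about
$\int u\;d(\ln\alpha)$, where $u$ varies because the standard for being settled
tightens as $\alpha$ falls. Our potential is the exponential of this integral.
In expectation, a seeding step multiplies it by at most $1+\O(\eps)$, and a local
search step multiplies it by at most $1/2$. Thus $\eps k$ steps of the second kind
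outweigh $k$ steps of the first.

Section~\ref{sec:prelim} fixes notation and proves the sampling lemma.
Section~\ref{sec:analysis} contains the rest of the proof.

\section{Preliminaries}\label{sec:prelim}

For $X\subseteq\mathbb{R}^d$ finite, put
$\cost(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|^2$, and identify a point with the set
containing only that point. We assume $|P|>k$, as otherwise the seeding selects every
point and has cost zero. In particular $\OPT>0$, and we set
$\alpha(C)=\cost(P,C)/\OPT$.

Fix an optimal partition of $P$ into $k$ nonempty parts. The word \emph{cluster} and
the letter $Q$ always refer to one of these parts. Let $\mu_Q$ be the centroid of $Q$
and let $\OPT_Q=\cost(Q,\mu_Q)$, so that $\sum_Q\OPT_Q=\OPT$. Expanding squares around
$\mu_Q$ gives, for every $c\in\mathbb{R}^d$,
\begin{equation}\label{eq:centroid}
  \cost(Q,c)=\OPT_Q+|Q|\cdot\|c-\mu_Q\|^2 .
\end{equation}
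Averaging this over the points of $Q$ gives
\begin{equation}\label{eq:uniform}
  \frac1{|Q|}\sum_{p\in Q}\cost(Q,p)=2\,\OPT_Q .
\end{equation}

Given the current centers $C$ and a point $p$ in cluster $Q$, we write
\[
  m(p)=\min\{\cost(Q,p),\,\cost(Q,C)\}.
\]

\begin{lemma}[\citealp{av}]\label{lem:sampling}
If $p$ is $D^2$-sampled and $\cost(Q,C)>0$, then $\E[m(p)\mid p\in Q]\le8\,\OPT_Q$.
\end{lemma}

\begin{proof}
For $p,q\in Q$, the triangle inequality gives $\cost(p,C)\le2\,\cost(q,C)+2\|p-q\|^2$.
Averaging over $q$, we get $\cost(p,C)\le\frac{2}{|Q|}\big(\cost(Q,C)+\cost(Q,p)\big)$.
Since $(s+t)\min\{s,t\}\le2st$ for $s,t\ge0$, it follows from \eqref{eq:uniform} that
\[
  \sum_{p\in Q}\frac{\cost(p,C)}{\cost(Q,C)}\,m(p)
  \le\frac4{|Q|}\sum_{p\in Q}\cost(Q,p)=8\,\OPT_Q . \qedhere
\]
\end{proof}

Up to a shift of $\beta$ by one, the following notion of a settled cluster is that of
\citet{cgpr}.

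\begin{definition}[Settled clusters and waste]
A cluster $Q$ is \emph{$\beta$-settled} by $C\subseteq P$ if some $c\in C\cap Q$ has
$\cost(Q,c)\le\beta\cdot\OPT_Q$. The \emph{waste} $w(C,\beta)$ is $|C|$ minus the
number of $\beta$-settled clusters.
\end{definition}

A center can settle only the cluster that contains it, so the following is immediate.

\begin{observation}\label{obs:waste}
The waste is nonnegative and is nonincreasing in $\beta$. Deleting a center never
raises it. Inserting a center raises it by at most one, and not at all if a new
cluster becomes settled. If $|C|=k$, it equals the number of unsettled clusters.
\end{observation}

\section{Analysis}\label{sec:analysis}

Set $B=125/\eps\ge125$. Our aim is to reach $\alpha(C)\le B^2$, and we measure the
distance from this goal as follows.

\begin{definition}[Potential]\label{def:potential}
Let $Z(C)=0$ if $\alpha(C)\le B^2$. Otherwise let
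\[
  Z(C)=\exp\left(\int_B^{\alpha(C)/B}w(C,\beta)\,\frac{d\beta}{\beta}\right)\ \ge\ 1 .
\]
\end{definition}

\subsection{Structural analysis}

We begin with the first center.

\begin{lemma}\label{lem:first}
If $p\in P$ is uniformly random, then $\E[Z(\{p\})]\le1+2/B$.
\end{lemma}

\begin{proof}
Let $Q$ be the cluster of $p$ and let $y=\cost(Q,p)/\OPT_Q$, with $y=0$ if $\OPT_Q=0$.
The waste $w(\{p\},\beta)$ is $1$ for $\beta<y$ and $0$ otherwise. Hence
$Z(\{p\})\le\max\{1,y/B\}\le1+y/B$, and $\E[y]\le2$ by \eqref{eq:uniform}.
\end{proof}

The next lemma applies to every later step, whether it belongs to the seeding or to
the local search.

\begin{lemma}\label{lem:step}
Let $C\subseteq P$ have $\alpha=\alpha(C)>B^2$, and put $u=w(C,\alpha/B)$. Suppose
that we $D^2$-sample a point $p$ and then pass to a set $C'\subseteq C\cup\{p\}$ with
$\alpha'=\alpha(C')\le\alpha$. Then
\[
  \E[Z(C')]\le\left(\E\big[(\alpha'/\alpha)^u\big]+\frac{10}{B}\right)Z(C).
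\]
\end{lemma}

\begin{proof}
Let $Q$ be the cluster of $p$. Put $y=m(p)/\OPT_Q$ and $a=\cost(Q,C)/\OPT_Q$, with
$y=0$ and $a=\infty$ if $\OPT_Q=0$. For $y\le\beta<a$ we have
$m(p)\le\beta\cdot\OPT_Q<\cost(Q,C)$. In that case $Q$ is not $\beta$-settled by $C$,
while $m(p)=\cost(Q,p)$ and so $p$ settles it. By Observation~\ref{obs:waste}, for
every $\beta>0$,
\[
  w(C',\beta)\le w(C\cup\{p\},\beta)
  \le w(C,\beta)+\mathbf 1[\beta<y]+\mathbf 1[\beta\ge a].
\]
Integrated against $d\beta/\beta$ over $[B,\alpha/B]$, the two indicators contribute
at most $\ln F$ in total, where
\[
  F=\Big(1+\frac yB\Big)\Big(1+\frac{\alpha}{Ba}\Big).
\]
Suppose that $\alpha'>B^2$. In passing from $C$ to $C'$, the range of integration
loses the interval $[\alpha'/B,\alpha/B]$, on which $w(C,\beta)\ge u$. Hence
$\ln Z(C')\le\ln Z(C)-u\ln(\alpha/\alpha')+\ln F$. As $F\ge1\ge(\alpha'/\alpha)^u$,
we obtain
\begin{equation}\label{eq:pointwise}
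  Z(C')/Z(C)\le(\alpha'/\alpha)^u\,F\le(\alpha'/\alpha)^u+F-1 .
\end{equation}
This also holds when $\alpha'\le B^2$, because then $Z(C')=0$.

It remains to bound $\E[F]$. Conditioned on the cluster $Q$, the value of $a$ is fixed
and $y$ has mean at most $8$, by Lemma~\ref{lem:sampling}. Cluster $Q$ is hit with
probability $\cost(Q,C)/\cost(P,C)$, so $\E[1/a]\le\sum_Q\OPT_Q/\cost(P,C)=1/\alpha$.
Therefore $\E[F]\le(1+8/B)(1+1/B)\le1+10/B$, and the lemma follows from
\eqref{eq:pointwise}.
\end{proof}

\subsection{One step of \localsearch{}}

We now show that, for a local search step, the term $\E[(\alpha'/\alpha)^u]$ is at most
slightly more than $1/e$. For this we need to know that room for a new center can be
made cheaply.

\begin{lemma}[Test swaps; after \citealp{arya,kanungo}]\label{lem:swap}
Let $|C|=k$ and $\alpha=\alpha(C)$. One can assign to each cluster $Q$ a center
$\sigma(Q)\in C$ and a number $r_Q\ge0$ such that $\sum_Qr_Q\le(4+4\sqrt\alpha)\,\OPT$
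and, for every $p\in Q$,
\[
  \cost\big(P,(C\setminus\{\sigma(Q)\})\cup\{p\}\big)
  \le\cost(P,C)-\cost(Q,C)+\cost(Q,p)+r_Q .
\]
\end{lemma}

\begin{proof}
Let $\pi(Q)\in C$ be a center nearest to $\mu_Q$. If no other cluster has the same
image under $\pi$, set $\sigma(Q)=\pi(Q)$. Say $j$ clusters remain. They have at most
$j/2$ distinct images, so at least $j/2$ centers lie outside the image of $\pi$. Let
$\sigma$ send the remaining clusters to these centers, at most two to each. Now
$\sigma$ uses every center at most twice, and $\sigma(Q)\ne\pi(Q')$ whenever $Q\ne Q'$.

For a point $x$ in cluster $Q'$, let $\Delta(x)=\|x-\pi(Q')\|^2-\cost(x,C)\ge0$.
Attach each point of $P$ to one nearest center in $C$, and let $r_Q$ be the sum of
$\Delta(x)$ over the points attached to $\sigma(Q)$. After swapping $\sigma(Q)$ for
$p$, serve all of $Q$ by $p$. If a point of another cluster $Q'$ has lost its center,
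serve it by $\pi(Q')$. This proves the displayed inequality.

Finally, $\sum_Qr_Q\le2\sum_{x\in P}\Delta(x)$. For $x\in Q$, the choice of $\pi(Q)$
and the triangle inequality give $\|\mu_Q-\pi(Q)\|\le\|\mu_Q-x\|+\sqrt{\cost(x,C)}$.
By \eqref{eq:centroid} and the Cauchy--Schwarz inequality,
\begin{align*}
  \alpha\cdot\OPT+\sum_{x\in P}\Delta(x)=\sum_Q\cost(Q,\pi(Q))
  &\le\OPT+\sum_Q\sum_{x\in Q}\Big(\|\mu_Q-x\|+\sqrt{\cost(x,C)}\Big)^2\\
  &\le\OPT+(1+\sqrt\alpha)^2\,\OPT .
\end{align*}
Thus $\sum_{x\in P}\Delta(x)\le(2+2\sqrt\alpha)\,\OPT$.
\end{proof}

\begin{lemma}\label{lem:progress}
In the setting of Lemma~\ref{lem:step}, suppose that $|C|=k$ and that $C'$ is produced
by one step of \localsearch{}. Then $\E[(\alpha'/\alpha)^u]\le1/e+6/B$.
\end{lemma}

\begin{proof}
Let $s_Q=\cost(Q,C)/\cost(P,C)$ be the probability that the sampled point $p$ lies in
$Q$. When it does, put
\[
  \theta=\min\left\{1,\ \frac{m(p)+r_Q}{\cost(Q,C)}\right\}.
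\]
We claim that
\[
  \alpha'/\alpha\le1-s_Q+\theta s_Q=\theta\cdot1+(1-\theta)(1-s_Q).
\]
If $\theta=1$, this just says that the cost does not rise. If $\theta<1$, then
$m(p)=\cost(Q,p)$, and the claim follows from Lemma~\ref{lem:swap}, since the
algorithm does at least as well as the swap given there. By convexity of
$t\mapsto t^u$, we get $(\alpha'/\alpha)^u\le\theta+(1-s_Q)^u$, and so
\[
  \E\big[(\alpha'/\alpha)^u\big]\le\E[\theta]+\sum_Qs_Q(1-s_Q)^u .
\]
For the first term, Lemmas~\ref{lem:sampling} and~\ref{lem:swap} and $\alpha>B^2$ give
\[
  \E[\theta]\le\sum_Q\frac{8\,\OPT_Q+r_Q}{\cost(P,C)}
  \le\frac{12}{\alpha}+\frac4{\sqrt\alpha}\le\frac5B .
\]
In the second term, the $(\alpha/B)$-settled clusters contribute at most $1/B$,
because together they cost at most $(\alpha/B)\,\OPT=\cost(P,C)/B$. Exactly $u$
clusters remain, by Observation~\ref{obs:waste}, and $u\ge1$ since $1/B<1$. Each of
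them contributes at most $\max_{s\ge0}se^{-us}=1/(eu)$.
\end{proof}

The main theorem now follows by multiplying these estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the centers held before some step other than the first. If their
potential is zero, it stays zero, as the cost never rises. Otherwise
Lemma~\ref{lem:step} applies. It shows that a seeding step multiplies the potential by
at most $1+10/B$ in expectation. Together with Lemma~\ref{lem:progress}, it shows that
a local search step multiplies it by at most $1/e+16/B<1/2$ in expectation. Starting
from Lemma~\ref{lem:first}, we conclude that the final set $C$ satisfies
\begin{equation}\label{eq:final}
  \P\big[\alpha(C)>B^2\big]=\P[Z(C)\ge1]\le\E[Z(C)]\le(1+10/B)^k\,2^{-\ell}.
\end{equation}
For $B=125/\eps$ and $\ell\ge\eps k$, the right-hand side is at most
$\exp\big((0.08-\ln2)\,\eps k\big)\le\exp(-\eps k/2)$.
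\end{proof}

\subsection{Concluding remarks}

\paragraph{Expectation versus high probability}
To bound the expected cost, \citet{cgpr} take the better of their solution and a
second, independent seeding. The potential shows that one run is enough. Suppose that
$|C|=k$ and $\alpha(C)>B^2$. We saw in Lemma~\ref{lem:progress} that
$w(C,\alpha(C)/B)\ge1$. The waste is then at least one on the whole range of
integration, which gives $Z(C)\ge\alpha(C)/B^2$. Hence the output always satisfies
$\alpha(C)\le B^2(1+Z(C))$, and under the hypotheses of Theorem~\ref{thm:main},
\eqref{eq:final} yields
\[
  \E[\cost(P,C)]\le2\,(125/\eps)^2\cdot\OPT .
\]

\paragraph{Dependence on $\eps$}
The ratio $B^2$ contains one factor $B$ for each end of the integral. The lower limit
$B$ absorbs samples that serve their own cluster badly, and the upper limit $\alpha/B$
absorbs samples from clusters that are already served well. We make no claim that the
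resulting exponent $2$ is optimal.

\end{document}
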